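\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rmd{\,\mathrm{d}}
\def\rmi{\mathrm{i}}
\def\P{\mathbf{P}}
\def\Pp{\mathbf{P}^\perp}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Optimal microscopic decay for cutoff soft potentials]
{A short proof of the optimal microscopic decay for the Boltzmann equation
with cutoff soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Wei, Yang and Zhao \cite{LWYZ} recently showed that, for the Boltzmann
equation in $\R^3$ with cutoff soft potentials $-3<\gamma<0$, the microscopic
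part of a small perturbation of a Maxwellian decays in $L^2$ at the rate
$(1+t)^{-5/4}$. We give a short proof of their theorem under weaker hypotheses.
The rate is obtained for the linearized semigroup by comparing it with a
semigroup in which the collision invariants are also damped. Duhamel's formula
then carries it to the nonlinear equation. No nonlinear energy estimate,
hierarchy of time weights or dyadic decomposition is needed.
\end{abstract}

\keywords{Boltzmann equation, soft potentials, microscopic part, semigroup decay}
\subjclass[2020]{35Q20, 35B40, 76P05}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem}
The density $F(t,x,v)$ of a dilute gas, with $t\ge0$ and $x,v\in\R^3$, obeys the
Boltzmann equation
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),
\]
where
\begin{gather*}
Q(F,G)=\int_{\R^3\times\mathbb S^2}|v-u|^\gamma b(\cos\theta)
\big[F(u')G(v')-F(u)G(v)\big]\rmd u\rmd\omega,\\
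v'=v-[(v-u)\cdot\omega]\omega,\qquad u'=u+[(v-u)\cdot\omega]\omega,\qquad
\cos\theta=\frac{|(v-u)\cdot\omega|}{|v-u|}.
\end{gather*}
Our subject is the case of soft potentials with Grad's cutoff,
\[
-3<\gamma<0,\qquad 0\le b(\cos\theta)\le C\cos\theta,
\]
the trivial kernel being excluded.

The global theory near a Maxwellian began with the spectral method of Ukai
\cite{Ukai} for hard potentials. Caflisch \cite{Caflisch} and Ukai--Asano
\cite{UA} treated $-1<\gamma<0$. For the spectral theory of softer potentials see
Deng \cite{Deng}, Wu--Sun \cite{WS} and Yang--Yu \cite{YY}. A second line of work
uses energy estimates. It includes Guo's treatment of the full range
$-3<\gamma<0$ on the torus \cite{Guo03}, the whole space theories of Guo
\cite{Guo04} and Liu--Yang--Yu \cite{LYY}, and the decay results of Strain--Guo
\cite{SG06,SG08}.

In $\R^3$ a small localized perturbation decays in $L^2$ at the rate
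$(1+t)^{-3/4}$. For hard potentials, the spectral gap of the linearized collision
operator gives the better rate $(1+t)^{-5/4}$ for its microscopic part. Soft
potentials have no such gap. Working without cutoff, Strain \cite{Strain} reached
the rate $(1+t)^{-5/4+\varepsilon}$ for every $\varepsilon>0$. Lei, Wei, Yang and
Zhao \cite{LWYZ} proved the estimate with $\varepsilon=0$ in the cutoff case. The
purpose of this paper is to give a simpler proof of their theorem.

\subsection{Reformulation}
Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Substituting $F=\mu+\mu^{1/2}f$ leads to
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $L=\nu-K$ and $K=K_2-K_1$. With $B=|v-u|^\gamma b(\cos\theta)$ and all
integrals over $\R^3\times\mathbb S^2$,
\begin{align*}
\nu(v)&=\int B\,\mu(u)\rmd u\rmd\omega,\qquad
K_1g(v)=\int B\,\mu^{\frac12}(u)\mu^{\frac12}(v)g(u)\rmd u\rmd\omega,\\
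K_2g(v)&=\int B\,\mu^{\frac12}(u)
\big[\mu^{\frac12}(u')g(v')+\mu^{\frac12}(v')g(u')\big]\rmd u\rmd\omega,\\
\Gamma(f,g)(v)&=\int B\,\mu^{\frac12}(u)\big[f(u')g(v')-f(u)g(v)\big]\rmd u\rmd\omega .
\end{align*}
Let $\P$ be the orthogonal projection of $L^2_v$ onto
$\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$. The microscopic
part of $f$ is $\Pp f=f-\P f$.

Put $\la v\ra=(1+|v|^2)^{1/2}$ and $w_m=\la v\ra^{-\gamma m}$. For functions of
$v$ we use the norms
\[
|g|_{m,p}=|w_mg|_{L^p_v},\qquad |g|_{Y_m}=|g|_{m,2}+|g|_{m-2,\infty}.
\]
For functions of $(x,v)$, with Fourier transform $\hat f(\xi)$ in $x$, we write
$\|f\|$ for the $L^2_{x,v}$ norm and set
\[
\|f\|_{X_m}=\big\||\hat f(\xi)|_{Y_m}\big\|_{L^1_\xi}
+\big\||\hat f(\xi)|_{Y_m}\big\|_{L^2_\xi},\qquad
\|f\|_Z=\big\||\hat f(\xi)|_{2,2}\big\|_{L^\infty_\xi}.
\]
These norms are controlled by the usual ones:
\begin{equation}\label{embed}
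\|f\|_{X_m}\lesssim\sum_{|\alpha|\le2,\,|\beta|\le2}
\|w_{m-|\beta|}\partial_x^\alpha\partial_v^\beta f\|,\qquad
\|f\|_Z\le\|w_2f\|_{L^2_vL^1_x}.
\end{equation}
The first bound follows from $H^2_v\subset L^\infty_v$,
$|\partial_v^\beta w_{m-2}|\lesssim w_{m-2}$, $\la\xi\ra^{-2}\in L^2(\R^3)$ and
Plancherel's theorem. The second follows from
$|\hat f(\xi,v)|\le\|f(\cdot,v)\|_{L^1_x}$.

Let $S(t)=e^{-t(v\cdot\nabla_x+L)}$. By a \emph{solution} of \eqref{eq} we mean a
function, locally bounded in time in $X_2$, such that
\begin{equation}\label{mild}
f(t)=S(t)f_0+\int_0^tS(t-\tau)\Gamma(f,f)(\tau)\rmd\tau .
\end{equation}
This class contains the solutions of the energy method, and in particular those
of \cite{LWYZ}. Indeed, they are locally bounded in $X_2$ by \eqref{embed}. Hence
$\Gamma(f,f)$ is locally bounded in $L^2_{x,v}$ by Lemma \ref{lem:Gamma} below,
and Duhamel's formula applies.

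\subsection{Main result}

\begin{theorem}\label{thm}
Fix $-3<\gamma<0$, $N\ge4$, $\ell_0\ge2$ and $\ell\ge\ell_0+\frac54$. If
\[
\epsilon_0^2=\sum_{|\alpha|+|\beta|\le N}
\|w_{\ell-|\beta|}\partial_x^\alpha\partial_v^\beta f_0\|^2
+\|w_{\frac N2}f_0\|_{L^2_vL^1_x}^2
\]
is small enough, then \eqref{eq} has a unique global solution, and
\begin{equation}\label{main}
\|w_{\ell_0}\Pp f(t)\|^2\lesssim(1+t)^{-\frac52}\epsilon_0^2,\qquad t\ge0 .
\end{equation}
The same statement holds with $\epsilon_0$ replaced throughout by
$\epsilon_1=\|f_0\|_{X_{\ell_0+5/4}}+\|f_0\|_Z$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LWYZ} is the estimate \eqref{main} for $\ell_0\ge N$ and
$\ell\ge\ell_0+\frac32$. The quantity $\epsilon_1$ involves no velocity
derivatives. As in \cite{LWYZ}, the word ``optimal'' refers to an upper bound with
the rate known for hard potentials.
\end{remark}

\subsection{Strategy of the proof}

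\subsubsection{The argument of Lei, Wei, Yang and Zhao}
The proof in \cite{LWYZ} starts from weighted energy estimates for all derivatives
up to order $N$ and from the decay of $\nabla_xf$. It then estimates $\Pp f$ in
the nonlinear equation, keeping the factor $e^{-\nu(v)(t-\tau)}$ inside the
velocity integral. This requires four coupled levels of time and velocity weights.
Each level is treated on $\R^3_v$ and again on every dyadic annulus, with the help
of localized bounds for $K$ and $\Gamma$ from \cite{LLZZ}.

\subsubsection{Reduction to the linear problem}
Since $f$ decays at the rate $(1+t)^{-3/4}$, the term $\Gamma(f,f)$ decays at the
rate $(1+t)^{-3/2}$, which is already faster than $(1+t)^{-5/4}$. By \eqref{mild}
it is therefore enough to estimate $\Pp S(t)$, as long as the loss of velocity
weight is small. We work at a fixed frequency with the two semigroups
\[
S_\xi(t)=e^{-t(\rmi v\cdot\xi+L)},\qquad T_\xi(t)=e^{-t(\rmi v\cdot\xi+L+\P)} .
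\]
They are related by
\begin{equation}\label{key}
\Pp S_\xi(t)=T_\xi(t)\Pp
+\rmi\int_0^tT_\xi(t-\tau)\,[\P,v\cdot\xi]\,S_\xi(\tau)\rmd\tau .
\end{equation}
The operator $L+\P$ has no null space, and we show that $T_\xi(t)$ decays at the
integrable rate $(1+t)^{-4/3}$, uniformly in $\xi$, at the cost of a weight
$w_{4/3}$. The commutator in \eqref{key} has size $|\xi|$, and its range consists
of polynomials times $\mu^{1/2}$, so that this cost disappears. The factor $|\xi|$
gives the additional $(1+t)^{-1/2}$.

One lemma proves the decay of both semigroups in all the norms we need. It rests
on the fact that $K$ gains the factor $\la v\ra^{\gamma-1}$, which is
$o(w_{-4/3})$ because $\gamma>-3$.

The individual tools are known. The auxiliary operator $L+\P$ comes from the
spectral approach of \cite{UA,Deng}, and Lemma \ref{lem:E} is a form of
Kawashima's compensating function \cite{Kawashima}. The interpolation of weights
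is that of \cite{SG06,Strain}. Transferring decay between norms by Duhamel's
formula is classical; see \cite{Ukai,UY,GMM,CM}. Our norms in $\xi$ follow
\cite{DLSS,DSU}. The factor $e^{-\nu t}$ and the Gaussian decay of the commutator
are also used in \cite{LWYZ}. Apart from the standard Lemma \ref{lem:L}, every
estimate that we need is proved below.

\subsection{Notation}
\begin{itemize}
\item $A\lesssim A'$ means $A\le CA'$, and $A\sim A'$ means
$A\lesssim A'\lesssim A$. The constants $C,\lambda>0$ may change from line to
line. They may depend on the collision kernel and on the exponents, but never on
$t$ or $\xi$.
\item $\la g,h\ra=\int g\bar h\rmd v$ and $|g|_\nu=|\nu^{1/2}g|_{L^2_v}$. The
Fourier transform is $\hat f(\xi)=\int e^{-\rmi x\cdot\xi}f\rmd x$.
\item Vector-valued integrals are taken in $L^2$. By Fatou's lemma the norms above
are lower semicontinuous on $L^2$, so Minkowski's inequality applies to them.
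\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:pre} contains one estimate for $K$ and one for $\Gamma$. In
Section \ref{sec:basic} we prove the decay of the two semigroups and construct the
solution. Section \ref{sec:micro} derives \eqref{key} and Theorem \ref{thm}.

\section{Preliminaries}\label{sec:pre}

\subsection{Linear analysis}

\begin{lemma}[\cite{Guo03,SG08}]\label{lem:L}
One has $\nu\sim\la v\ra^\gamma=w_{-1}$. The operator $L$ is bounded and
self-adjoint on $L^2_v$, its null space is $\mathcal N$, and
$\la Lg,g\ra\gtrsim|\Pp g|_\nu^2$.
\end{lemma}

The next proof uses a crude form of the classical kernel bounds for $K$; compare
\cite{Caflisch,Guo03,SG08}.

\begin{lemma}\label{lem:K}
For $m\ge0$, $p\in\{2,\infty\}$ and $\eta>0$,
\[
|Kg|_{m+\frac43,p}\le\eta|g|_{m,p}+C_\eta|g|_{L^2_v}.
\]
The same holds with $K-\P$ in place of $K$.
\end{lemma}

\begin{proof}
Let $s=(1-\gamma)/2\in(0,2)$. We first show that
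\begin{equation}\label{Kpt}
|Kg(v)|\lesssim\la v\ra^{\gamma-1}\int_{\R^3}k(y)|g(v+y)|\rmd y,\qquad
k(y)=\big(|y|^\gamma+|y|^{-1-s}\big)e^{-|y|^2/10}.
\end{equation}
The parallelogram law gives
\begin{equation}\label{par}
\mu^{\frac12}(v+y+z)\mu^{\frac12}(v+z)=Ce^{-|y|^2/8}e^{-|\zeta|^2/2},
\qquad \zeta=v+z+\tfrac y2 .
\end{equation}
For $z=0$ this is $\lesssim\la v\ra^{\gamma-1}e^{-|y|^2/10}$, which proves
\eqref{Kpt} for $K_1$.

For $K_2$ use Carleman's variables $y=v'-v$ and $z=u'-v$. These are the components
of $u-v$ parallel and orthogonal to $\omega$. Thus $z\in y^\perp$,
$\mathrm du\rmd\omega=2|y|^{-2}\rmd z\rmd y$ and $\cos\theta=|y|/r$, where
$r=|u-v|=(|y|^2+|z|^2)^{1/2}$. Hence
\[
B\rmd u\rmd\omega\lesssim r^{\gamma-1}|y|^{-1}\rmd z\rmd y .
\]
The measure on the right is $r^{\gamma-1}\delta(y\cdot z)$ on $\R^6$, which is
symmetric in $y$ and $z$. So the two terms of $K_2$ have the same majorant, and by
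\eqref{par}
\[
|K_2g(v)|\lesssim\int_{\R^3}|g(v+y)|\,|y|^{-1}e^{-|y|^2/8}
\int_{y^\perp}r^{\gamma-1}e^{-|\zeta|^2/2}\rmd z\rmd y .
\]
Since $\la v\ra\lesssim\la\zeta\ra\la r\ra$ and $r^2\ge|y||z|$,
\[
r^{\gamma-1}\lesssim\la r\ra^{\gamma-1}(1+r^{\gamma-1})
\lesssim\la v\ra^{\gamma-1}\la\zeta\ra^{1-\gamma}\big(1+|y|^{-s}|z|^{-s}\big).
\]
As $s<2$, the integral over the plane $y^\perp$ is
$\lesssim\la v\ra^{\gamma-1}(1+|y|^{-s})$. This proves \eqref{Kpt}.

From \eqref{Kpt} and $w_m(v)\lesssim w_m(y)w_m(v+y)$ we get
\[
w_{m+\frac43}(v)|Kg(v)|\lesssim\la v\ra^{-1-\frac\gamma3}
\int_{\R^3}(w_mk)(y)\,|(w_mg)(v+y)|\rmd y .
\]
Here $1+\frac\gamma3>0$ and $w_mk\in L^1$. The contribution of the region
$\{|v|\le n,\ n^{-1}\le|y|\le n\}$ is supported in a ball and is bounded by
$C_n|g|_{L^2_v}$. By Young's inequality, the rest has $L^p_v$ norm at most
$\eta|g|_{m,p}$ when $n$ is large. The last assertion follows from
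$|\P g|_{m+4/3,p}\lesssim|g|_{L^2_v}$.
\end{proof}

\subsection{Nonlinear analysis}

The operator $\Gamma$ gains one full weight.

\begin{lemma}\label{lem:Gamma}
For $m\ge2$,
\[
\|\Gamma(f,g)\|_{X_{m+1}}+\|\Gamma(f,g)\|_Z\lesssim\|f\|_{X_m}\|g\|_{X_m}.
\]
\end{lemma}

\begin{proof}
We first prove, for functions of $v$ alone, that
\begin{equation}\label{Gv}
|\Gamma(f,g)|_{Y_{m+1}}\lesssim|f|_{Y_m}|g|_{Y_m}.
\end{equation}
Let $\Lambda(v,u)=w_1(v)|v-u|^\gamma\mu^{1/2}(u)$. If $|v-u|\ge1$, then
$w_1(v)|v-u|^\gamma\lesssim w_1(u)$. If $|v-u|\le1$, then $\mu^{1/2}(u)$ absorbs
any power of $\la v\ra$. Therefore
\begin{equation}\label{Lam}
\Lambda(v,u)\lesssim\mu^{\frac14}(u)
+w_m^{-2}(v)|v-u|^\gamma\mathbf 1_{|v-u|\le1},
\qquad\sup_v\int\Lambda\rmd u<\infty .
\end{equation}
Up to a constant, $w_1|\Gamma(f,g)|$ is at most the sum of the two integrals
\[
I(v)=\int\Lambda(v,u)|f(u^*)||g(v^*)|\rmd u\rmd\omega,\qquad
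(u^*,v^*)=(u,v)\ \text{ or }\ (u',v').
\]
In both cases, for fixed $\omega$, the map $(u,v)\mapsto(u^*,v^*)$ is a linear
isometry of $\R^6$ with $|u^*-v^*|=|u-v|$. In particular
$\la v\ra\le\la u^*\ra\la v^*\ra$, and so
$|I|_{m-2,\infty}\lesssim|f|_{m-2,\infty}|g|_{m-2,\infty}$. The Cauchy--Schwarz
inequality, \eqref{Lam} and the change of variables to $(u^*,v^*)$ give
\begin{align*}
|I|_{m,2}^2
&\lesssim\int w_m^2(v)\Lambda(v,u)|f(u^*)|^2|g(v^*)|^2\rmd u\rmd v\rmd\omega\\
&\lesssim\int\Big(w_m^2(u)w_m^2(v)+|v-u|^\gamma\mathbf 1_{|v-u|\le1}\Big)
|f(u)|^2|g(v)|^2\rmd u\rmd v\\
&\lesssim|f|_{m,2}^2|g|_{m,2}^2+|f|_{L^\infty_v}^2|g|_{L^2_v}^2 .
\end{align*}
This proves \eqref{Gv}. For functions of $(x,v)$, the Fourier transform of
$\Gamma(f,g)$ is $(2\pi)^{-3}\int\Gamma(\hat f(\xi-\xi'),\hat g(\xi'))\rmd\xi'$.
By \eqref{Gv} its $Y_{m+1}$ norm is $\lesssim|\hat f|_{Y_m}*|\hat g|_{Y_m}$. The
lemma now follows from $L^1*L^1\subset L^1$, $L^1*L^2\subset L^2$ and
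$L^2*L^2\subset L^\infty$.
\end{proof}

\section{Global well-posedness and basic time decay}\label{sec:basic}

We use two elementary inequalities. Splitting the integral at $t/2$ gives
\begin{equation}\label{conv1}
\int_0^t(1+t-\tau)^{-a}(1+\tau)^{-a'}\rmd\tau\lesssim(1+t)^{-a},
\qquad 0\le a\le a',\quad a'>1 .
\end{equation}
For $0\le\sigma\le1$ and $\tau\le t$ we have
$1\le\frac{1+\sigma t}{1+\sigma\tau}\le\frac{1+t}{1+\tau}$. The case
$a=a'=\frac43$ of \eqref{conv1} therefore implies, uniformly in $\sigma\in[0,1]$,
\begin{equation}\label{conv2}
\int_0^t(1+t-\tau)^{-\frac43}(1+\sigma\tau)^{-a}\rmd\tau\lesssim(1+\sigma t)^{-a},
\qquad 0\le a\le\tfrac43 .
\end{equation}

\subsection{Basic time decay}
In the next two lemmas, $(U,\rho)$ stands for either of the pairs
\[
\Big(S_\xi,\ \frac{|\xi|^2}{1+|\xi|^2}\Big),\qquad(T_\xi,\ 1).
\]

\begin{lemma}\label{lem:E}
For each $\xi$ there is a quadratic form $E(g)\sim|g|_{L^2_v}^2$ such that, for
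$h\in L^2_v$, the function $g(t)=U(t)h$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}E(g)+\lambda\rho|g|_\nu^2\le0 .
\]
\end{lemma}

\begin{proof}
The time derivatives below are bounded quadratic forms of $g$, so by density we
may compute with $h$ in the domain of $v\cdot\xi$. Put
$D=\la Lg,g\ra\gtrsim|\Pp g|_\nu^2$. For $T_\xi$ take $E=|g|_{L^2_v}^2$, whose
derivative is $-2D-2|\P g|_{L^2_v}^2\le-\lambda|g|_\nu^2$. The same $E$ serves for
$S_0$.

For $S_\xi$ with $\xi\ne0$, let $V=v\cdot\xi/|\xi|$ and
\[
R_0g=\la g,\mu^{\frac12}\ra V\mu^{\frac12},\qquad R_1=\Pp V\P,\qquad
q_j(g)=\operatorname{Re}\la(VR_j-R_jV)g,g\ra .
\]
On $\mathcal N$ we have $q_1(g)=|\Pp(Vg)|_{L^2_v}^2$. This vanishes only for
multiples of $\mu^{1/2}$, because $\mu^{-1/2}\mathcal N$ contains no cubic
polynomial and $V$ does not divide $|v|^2$. Moreover $q_0(\mu^{1/2})=1$. By
compactness of the unit sphere of $\mathcal N$, the form $q=q_1+\varepsilon q_0$
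is positive definite on $\mathcal N$ for a small $\varepsilon>0$. By rotation
invariance, $\varepsilon$ and all constants are independent of $\xi/|\xi|$.

The operator $R=R_1+\varepsilon R_0$ is a finite sum of terms
$\la\cdot,\varphi\ra\psi$, with $\varphi,\psi$ polynomials times $\mu^{1/2}$. Any
such $\varphi$ satisfies $|\la g,\varphi\ra|\lesssim|g|_\nu$ and
$|\la Lg,\varphi\ra|\le D^{1/2}\la L\varphi,\varphi\ra^{1/2}$. Consequently
\[
q(g)\ge q(\P g)-C|\Pp g|_\nu|g|_\nu\ge\lambda|g|_\nu^2-CD,
\]
and the equation $\partial_tg=-\rmi|\xi|Vg-Lg$ gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\operatorname{Im}\la Rg,g\ra
&=|\xi|\,q(g)-\operatorname{Im}\big(\la RLg,g\ra+\la Rg,Lg\ra\big)\\
&\ge|\xi|\big(\lambda|g|_\nu^2-CD\big)-CD^{\frac12}|g|_\nu .
\end{align*}
Set $E=|g|_{L^2_v}^2-\frac{\kappa|\xi|}{1+|\xi|^2}\operatorname{Im}\la Rg,g\ra$.
Since $\frac{|\xi|}{1+|\xi|^2}\le\rho^{1/2}\le1$, Young's inequality yields
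\[
\frac{\mathrm dE}{\mathrm dt}\le-(2-C\kappa)D-\frac{\kappa\lambda}2\rho|g|_\nu^2 .
\]
It remains to fix $\kappa>0$ small.
\end{proof}

\begin{lemma}\label{lem:U}
Let $m\ge0$, $p\in\{2,\infty\}$ and $0\le a\le\frac43$. Then
\begin{align}
|U(t)h|_{L^2_v}&\lesssim(1+\rho t)^{-\frac43}|h|_{\frac43,2},\label{U1}\\
|U(t)h|_{m,p}&\lesssim(1+t)^{-a}|h|_{m+a,p}
+(1+\rho t)^{-\frac43}|h|_{\frac43,2}.\label{U2}
\end{align}
\end{lemma}

\begin{proof}
Write $g(t)=U(t)h$ and $H=|h|_{4/3,2}$. We may assume that $0<H<\infty$ and, when
proving a weighted bound, that $|h|_{m+a,p}<\infty$.

\smallskip\noindent\emph{Step 1. From $L^2_v$ to weighted norms.}
We claim that, uniformly in $\sigma\in[0,1]$, the bound
$|g(t)|_{L^2_v}\lesssim(1+\sigma t)^{-4/3}H$ for all $t\ge0$ implies
\begin{equation}\label{lift}
|g(t)|_{m,p}\lesssim\phi(t):=(1+t)^{-a}|h|_{m+a,p}+(1+\sigma t)^{-\frac43}H .
\end{equation}
Let $\widetilde K=K$ if $U=S_\xi$, and $\widetilde K=K-\P$ if $U=T_\xi$. Then
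\[
g(t)=e^{-(\nu+\rmi v\cdot\xi)t}h
+\int_0^te^{-(\nu+\rmi v\cdot\xi)(t-\tau)}\widetilde Kg(\tau)\rmd\tau .
\]
By Lemma \ref{lem:K}, $\widetilde K$ is bounded for the norm
$|\cdot|_{m,p}+|\cdot|_{L^2_v}$. Picard iteration thus shows that
$M=\sup_{t\le t_1}|g(t)|_{m,p}/\phi(t)$ is finite for each $t_1<\infty$. Since
$1+\nu t\gtrsim w_{-1}(1+t)$, we have
\[
e^{-\nu t}\lesssim(1+\nu t)^{-a}\lesssim(1+t)^{-a}w_a .
\]
Use this for the first term, and use it with exponent $\frac43$ under the
integral. Lemma \ref{lem:K} and \eqref{conv2} give, for $t\le t_1$,
\begin{align*}
|g(t)|_{m,p}&\le C\phi(t)+C\int_0^t(1+t-\tau)^{-\frac43}
\big(\eta|g(\tau)|_{m,p}+C_\eta|g(\tau)|_{L^2_v}\big)\rmd\tau\\
&\le C(1+\eta M+C_\eta)\phi(t),
\end{align*}
with $C$ independent of $\eta$ and $t_1$. Choosing $C\eta\le\frac12$ bounds $M$
and proves \eqref{lift}.

\smallskip\noindent\emph{Step 2. Decay in $L^2_v$.}
Lemma \ref{lem:E} gives $|g(t)|_{L^2_v}\lesssim H$. Step 1 with $\sigma=a=0$ and
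$(m,p)=(\frac43,2)$ then gives $|g(t)|_{4/3,2}\lesssim H$. By H\"older's
inequality,
\[
|g|_{L^2_v}\le|g|_{-\frac12,2}^{8/11}\,|g|_{\frac43,2}^{3/11}
\lesssim|g|_\nu^{8/11}H^{3/11}.
\]
Lemma \ref{lem:E} now yields
$\frac{\mathrm d}{\mathrm dt}E\le-\lambda\rho H^{-3/4}E^{11/8}$. Hence
$\frac{\mathrm d}{\mathrm dt}E^{-3/8}\gtrsim\rho H^{-3/4}$ as long as $E>0$. Since
$E(h)\lesssim H^2$, we obtain $E(g(t))\lesssim(1+\rho t)^{-8/3}H^2$, which is
\eqref{U1}. Finally, Step 1 with $\sigma=\rho$ gives \eqref{U2}.
\end{proof}

For $U=S_\xi$ we have $\rho\ge\frac12\min\{1,|\xi|^2\}$. So for $m\ge2$ and
$0\le a\le\frac43$, \eqref{U2} implies
\begin{equation}\label{SY}
|S_\xi(t)h|_{Y_m}\lesssim(1+t)^{-a}|h|_{Y_{m+a}}
+\mathbf 1_{|\xi|\le1}(1+|\xi|^2t)^{-\frac43}|h|_{2,2}.
\end{equation}
For $j=0,1$ we have $2j+3<\frac{16}3$, and scaling gives
\begin{equation}\label{low}
\Big(\int_{|\xi|\le1}|\xi|^{2j}(1+|\xi|^2t)^{-\frac83}\rmd\xi\Big)^{\frac12}
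\lesssim(1+t)^{-\frac34-\frac j2}.
\end{equation}
On the unit ball the $L^2_\xi$ norm controls the $L^1_\xi$ norm. Taking $a=0$ and
$a=\frac34$ in \eqref{SY}, we find for functions $h(x,v)$ and $m\ge2$ that
\begin{equation}\label{SX}
\|S(t)h\|_{X_m}\lesssim\|h\|_{X_m},\qquad
\|S(t)h\|_{X_m}\lesssim(1+t)^{-\frac34}\big(\|h\|_{X_{m+3/4}}+\|h\|_Z\big).
\end{equation}

\subsection{Global existence}

\begin{proposition}\label{prop}
Let $m\ge2$. If $\epsilon=\|f_0\|_{X_{m+3/4}}+\|f_0\|_Z$ is small enough, then
\eqref{eq} has a global solution with
\[
\|f(t)\|_{X_m}\lesssim(1+t)^{-\frac34}\epsilon .
\]
Every solution with the same data agrees with $f$ on its interval of existence.
\end{proposition}

\begin{proof}
Consider the Banach space of $f\in C([0,\infty);L^2_{x,v})$ for which
\[
\|f\|_*=\sup_{t\ge0}\,(1+t)^{\frac34}\|f(t)\|_{X_m}
\]
is finite. By \eqref{SX}, $\|S(\cdot)f_0\|_*\lesssim\epsilon$. Since
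$m+\frac34\le m+1$, \eqref{SX}, Lemma \ref{lem:Gamma} and \eqref{conv1} give
\begin{align*}
\Big\|\int_0^tS(t-\tau)\Gamma(f,g)(\tau)\rmd\tau\Big\|_{X_m}
&\lesssim\|f\|_*\|g\|_*\int_0^t(1+t-\tau)^{-\frac34}(1+\tau)^{-\frac32}\rmd\tau\\
&\lesssim(1+t)^{-\frac34}\|f\|_*\|g\|_* .
\end{align*}
For small $\epsilon$, the right-hand side of \eqref{mild} is therefore a
contraction of a ball of radius $C\epsilon$. Its fixed point is the required
solution. If $g$ is another solution on $[0,t_1]$, the first bound in \eqref{SX}
and Lemma \ref{lem:Gamma} give
\[
\|(f-g)(t)\|_{X_2}\lesssim\int_0^t\big(\|f\|_{X_2}+\|g\|_{X_2}\big)
\|f-g\|_{X_2}\rmd\tau ,
\]
and $f=g$ by Gronwall's inequality.
\end{proof}

\section{Optimal time decay of the microscopic part}\label{sec:micro}

\subsection{The linearized equation}

\begin{lemma}\label{lem:micro}
For $m\ge2$,
\[
\|w_m\Pp S(t)h\|\lesssim(1+t)^{-\frac54}\big(\|h\|_{X_{m+5/4}}+\|h\|_Z\big).
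\]
\end{lemma}

\begin{proof}
Fix $\xi$, and let $g_0=\hat h(\xi)$ and $g(t)=S_\xi(t)g_0$. By Plancherel's
theorem and \eqref{low} with $j=1$, it suffices to prove
\begin{equation}\label{microxi}
|\Pp g(t)|_{m,2}\lesssim(1+t)^{-\frac54}|g_0|_{Y_{m+5/4}}
+\mathbf 1_{|\xi|\le1}\,|\xi|\,(1+|\xi|^2t)^{-\frac43}|g_0|_{2,2}.
\end{equation}
The projection $\Pp$ is bounded for each norm $|\cdot|_{m,2}$. For $|\xi|>1$,
\eqref{microxi} thus follows from \eqref{SY}.

Let $|\xi|\le1$. Apply $\Pp$ to $\partial_tg+(\rmi v\cdot\xi+L)g=0$. Since
$\P L=L\P=0$ and $\P\Pp=0$,
\[
\partial_t\Pp g+(\rmi v\cdot\xi+L+\P)\Pp g=G,\qquad
G=\rmi\P\big((v\cdot\xi)g\big)-\rmi(v\cdot\xi)\P g .
\]
Duhamel's formula gives \eqref{key}, first on the domain of $v\cdot\xi$ and then,
by density, on $L^2_v$:
\[
\Pp g(t)=T_\xi(t)\Pp g_0+\int_0^tT_\xi(t-\tau)G(\tau)\rmd\tau .
\]
Because $m\ge\frac43$ and $\rho=1$ for $T_\xi$, \eqref{U2} says that
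\[
|T_\xi(t)\varphi|_{m,2}\lesssim(1+t)^{-a}|\varphi|_{m+a,2},\qquad 0\le a\le\tfrac43 .
\]
The function $G$ is $\mu^{1/2}$ times a polynomial of degree at most three with
coefficients $O(|\xi||g|_{L^2_v})$. By \eqref{U1},
\[
|G(\tau)|_{m+\frac43,2}\lesssim|\xi|\,(1+|\xi|^2\tau)^{-\frac43}|g_0|_{2,2}.
\]
Taking $a=\frac54$ for the initial term and $a=\frac43$ under the integral, we
obtain
\[
|\Pp g(t)|_{m,2}\lesssim(1+t)^{-\frac54}|g_0|_{m+\frac54,2}
+|\xi|\,|g_0|_{2,2}\int_0^t(1+t-\tau)^{-\frac43}(1+|\xi|^2\tau)^{-\frac43}\rmd\tau .
\]
Now \eqref{conv2} with $\sigma=|\xi|^2$ gives \eqref{microxi}.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thm}]
Since $N\ge4$ and $\ell\ge\ell_0+\frac54$, \eqref{embed} shows that
$\epsilon_1\lesssim\epsilon_0$. It is therefore enough to prove the statement for
$\epsilon_1$. Proposition \ref{prop} with $m=\ell_0+\frac12$ gives a unique global
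solution, with $\|f(t)\|_{X_{\ell_0+1/2}}\lesssim(1+t)^{-3/4}\epsilon_1$. By Lemma
\ref{lem:Gamma},
\[
\|\Gamma(f,f)(\tau)\|_{X_{\ell_0+3/2}}+\|\Gamma(f,f)(\tau)\|_Z
\lesssim(1+\tau)^{-\frac32}\epsilon_1^2 .
\]
Apply $\Pp$ to \eqref{mild} and use Lemma \ref{lem:micro} with $m=\ell_0$. As
$\frac54\le\frac32$, \eqref{conv1} gives
\[
\|w_{\ell_0}\Pp f(t)\|\lesssim(1+t)^{-\frac54}\epsilon_1
+\epsilon_1^2\int_0^t(1+t-\tau)^{-\frac54}(1+\tau)^{-\frac32}\rmd\tau
\lesssim(1+t)^{-\frac54}\epsilon_1 .
\]
Squaring proves the theorem.
\end{proof}

\end{document}
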